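\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Esp}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\Le}{\mathrm{L}_{\eps}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\wh}{\widehat}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Vext}{V_{\mathrm{ext}}}
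\newenvironment{enuroman}{\begin{enumerate}[label=(\roman*)]}{\end{enumerate}}

\title[The rate in Freidlin--Wentzell averaging]{The Rate of Convergence in the Freidlin--Wentzell Averaging Principle on Reeb Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to logarithms, the rate of convergence in the Freidlin--Wentzell averaging principle for Hamiltonian flows with saddle points. The flow runs at speed $1/\eps$ on a closed surface and is perturbed by a Brownian motion. Its projection on the Reeb graph converges in law to a diffusion on that graph. We prove that the $1$-Wasserstein distance between the two path laws, taken with respect to the Skorokhod distance, is at most $C\sqrt\eps\,|\log\eps|^7$ for every starting point. It is at least $c\sqrt\eps$ as soon as the Hamiltonian has a saddle. For the uniform distance we obtain every rate below $\frac14$. The proof approximates both processes by space-time chains that share one clock. Its analytic input is that the boundary layer of a saddle acts, to high accuracy, as a change in the lengths of the three adjacent edges.
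\end{abstract}

\maketitle

\section{Introduction}

The averaging principle of Freidlin and Wentzell~\cite{FW93,FW} is one of the main sources of diffusions on metric graphs. It concerns a particle that is carried by a fast two-dimensional Hamiltonian flow and perturbed by noise:
\[
\rd Z_t=\eps^{-1}\nabla^\perp H(Z_t)\vd t+\rd W_t .
\]
This equation describes a passive tracer at large P\'eclet number, and also the long-time behavior of a weakly perturbed nonlinear oscillator.

The particle circles each orbit many times before leaving its vicinity. The slow variable is therefore the orbit itself, which is a point of the \emph{Reeb graph} of $H$. As $\eps\to0$, this variable converges in law to a diffusion with averaged coefficients on the edges and gluing conditions at the saddles. We ask how fast it converges. The difficulty lies at the saddles, where the period of the flow diverges and the usual correctors blow up.

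Earlier work falls into three groups:
\begin{enumerate}
\item proofs of convergence by martingale problems~\cite{FW,FWeb,DK,Yan} or by Dirichlet forms~\cite{BvR,BR};
\item analyses of the boundary layer of width $\sqrt\eps$ around the separatrices~\cite{Chi,Kor,NPR,Sow,HIKNP};
\item $L^2$ estimates for the advection--diffusion equation~\cite{Vuk,DJS}.
\end{enumerate}

The first group relies on compactness and gives no rate. The second describes steady states, effective diffusivities, gluing conditions and limits on intermediate time scales. The third concerns one time marginal. For instance, \cite{DJS} treats flows with a single elliptic point, and a polynomial rate for the streamline average appears there as a hypothesis. We know of no earlier rate for the law of the path in the presence of a saddle.

We show that the exponent is $\frac12$. For the Wasserstein distance built on the Skorokhod distance, the error is at most $C\sqrt\eps\,|\log\eps|^7$. This holds for all starting points, including those on a separatrix. Conversely, a single saddle forces an error of at least $c\sqrt\eps$ under every coupling.

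The starting point is the Space-Time Markov Chain Approximation (STMCA), introduced in one dimension by Anagnostakis, Lejay and Villemonais~\cite{ALV} and developed on metric graphs by Anagnostakis~\cite{Ana}. Its key idea is that a diffusion path is almost determined by its \emph{skeleton}, the sequence of grid points that it visits. Time is recovered by summing conditional mean transition times, up to a martingale error of the order of the mesh. We apply this idea to the projection of $Z$, which is not Markov, and show that the STMCA clock of the \emph{limit} diffusion also recovers its time. It then remains to compare the laws of two skeletons. We do this by relative entropy on all dyadic meshes at once.

The entropy bound requires exit probabilities near a saddle to an accuracy beyond the width of the boundary layer. We prove that the layer is equivalent to three small resistances, one in each adjacent edge, plus a circulation among the three edges. The resistances are absorbed into a corrected projection. A reflection of the figure-eight separatrix shows that the circulation is of higher order.

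Several tools are borrowed. The streamline estimate~\eqref{eq_stream} comes from~\cite{NPR}; see also~\cite{FKR}. The energy iteration in Lemma~\ref{lem_edge} is a form of Saint-Venant's principle~\cite{Tou}, and harmonic coordinates are standard in homogenization~\cite{Koz}. The circulation coordinate of Appendix~\ref{app_reflection} is that of~\cite{Chi}. The sum over meshes is the one used in multilevel Monte Carlo~\cite{Gil}. Comparing laws exactly on a coarse time grid is a known route to strong approximation; see~\cite{KKM}.

\subsection*{Paper Outline}
Section~\ref{sec_setting} defines the processes and states the results. Section~\ref{sec_harmonic} constructs the corrected projection, using a reflection built in Appendix~\ref{app_reflection}. Section~\ref{sec_transition} estimates transition probabilities and exit times. Section~\ref{sec_embedding} compares the embedding times with the STMCA clock. Section~\ref{sec_proof} proves the upper and lower bounds.

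\section{Framework and main results}\label{sec_setting}

\subsection{The perturbed flow and its Reeb graph}

Let $M$ be a closed, connected, oriented Riemannian surface, for example a flat torus. For $H\in C^\infty(M)$, let $v=\nabla^\perp H$ be the gradient of $H$ rotated by a right angle. This field is divergence free. We write $Z$ for the diffusion with generator
\[
\Le=\tfrac12\Delta+\eps^{-1}v\cdot\nabla .
\]
Throughout, we impose the usual genericity assumption of~\cite[Chapter~8]{FW}.

\begin{condition}\label{cond_H}
The critical points of $H$ are nondegenerate, and each connected component of a level set contains at most one of them.
\end{condition}

Collapsing each component of a level set to a point gives the Reeb graph $\Gamma=(V,E)$ and a projection $\pi:M\to\Gamma$. We put $Y^\eps=\pi(Z)$. Each edge $e$ is parametrized by $h=H$ and has length $l_e$. We denote by $d$ the geodesic distance and by $B(y,\rho)$ its open balls.

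The extrema of $H$ give the set $\Vext$ of vertices of degree one. The other vertices are the \emph{saddles}. The fibre over a saddle consists of a hyperbolic point and two homoclinic loops. We call its three edges \emph{legs}. They are numbered so that the orbits of legs $1$ and $2$ follow one loop each, while those of leg $3$ follow both.

Constants $c,C>0$ depend on $M$, $H$ and the time horizon, but not on $\eps$ or the mesh. We write $f\asymp g$ when $cg\le f\le Cg$, and we always take $\eps$ small enough.

We use one estimate from the literature. Nash's argument~\cite{Nash} is unaffected by a divergence-free drift (see~\cite{CKRZ,FKR}), so the transition density of $Z$ satisfies
\begin{equation}\label{eq_Nash}
\bigl|p^\eps_t(z,z')-|M|^{-1}\bigr|\le C/t,\qquad t>0,\quad z,z'\in M.
\end{equation}
In particular, a closed set of area $\alpha$ is hit in mean time at most $C/\alpha$.

\subsection{The averaged diffusion}

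For $y\notin V$, let $\oint_y f\vd t$ be the integral of $f$ over one period of the orbit $\pi^{-1}(y)$ of $v$. The coarea formula reads $\int_M f=\int_\Gamma(\oint f\vd t)\vd h$. Set
\[
a(y)=\oint_y|\nabla H|^2\vd t,\qquad b(y)=\oint_y\rd t .
\]
The divergence theorem gives $a'=\oint\Delta H\vd t$. By the Morse lemma,
\begin{equation}\label{eq_ab}
a(y)\asymp d(y,\Vext),\qquad b(y)\le C\bigl(1+|\log d(y,V)|\bigr),
\end{equation}
and $b$ is bounded near $\Vext$. At a saddle, $a$ has a positive limit along each leg, and the limit along leg $3$ is the sum of the other two.

The \emph{averaged diffusion} $Y$ has scales $s_e'=1/a$ and speed measure $m(\rd h)=b\vd h$. Its generator on the edges is thus $\mathrm Lf=(af')'/(2b)$. At each saddle, the outward derivatives of $f$ with respect to the three scales sum to zero. The extrema are entrance boundaries. This is the limit process of~\cite[Chapter~8]{FW}.

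\subsection{Subdivisions and space-time chains}

For $n\ge3$, put $R=2^{-n}$. Let $G_n$ be the set of points that divide each edge into $2^n$ equal parts, \emph{without} the vertices of $\Gamma$. The first and last grid points of an edge are \emph{terminal}. Every other grid point $x$ is \emph{inner}, and has two neighbors $x^-<x<x^+$ on its edge. The \emph{cell} $U_x$ is the component of $\Gamma\setminus(G_n\setminus\{x\})$ that contains $x$. A terminal cell has one exit point if it contains an extremum, and three if it contains a saddle.

The \emph{skeleton} $(\xi_k)$ of a continuous path $X$ in $\Gamma$ is defined by
\[
\tau_0=\inf\{t\ge0:X_t\in G_n\},\qquad \xi_k=X_{\tau_k},\qquad
\tau_{k+1}=\inf\{t>\tau_k:X_t\notin U_{\xi_k}\}.
\]
For the diffusion $Y$ and $y\in\partial U_x$, let
\[
\fp_{x,y}=\Prob_x(\xi_1=y),\qquad \ft_{x,y}=\Esp_x[\tau_1\mid\xi_1=y].
\]

\begin{definition}
Let $X$ have skeleton $(\xi_k)$ on $G_n$. Its \emph{clock} is $S_k=\sum_{j<k}\ft_{\xi_j,\xi_{j+1}}$, and its \emph{space-time approximation} is the path
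\[
X^{(n)}_t=\xi_k\qquad\text{for } S_k\le t<S_{k+1}.
\]
\end{definition}

The process $Y^{(n)}$ is the STMCA of~\cite{Ana}, except that the vertices are left out of the grid. The holding times are always those of $Y$, whichever process supplies the skeleton.

\subsection{Main results (convergence rate)}

Fix $T>0$. Collapsing $[T,\infty)\times\Gamma$ to a point gives the pseudometric
\[
\varrho\bigl((s,x),(t,y)\bigr)=\min\bigl\{|s-t|+d(x,y),\ (T-s)_++(T-t)_+\bigr\}.
\]
The \emph{Skorokhod distance} on $[0,T)$ between two paths is
\[
d_T(X,X')=\inf_\lambda\ \sup_{t\ge0}\varrho\bigl((t,X_t),(\lambda(t),X'_{\lambda(t)})\bigr)\le 2T,
\]
where $\lambda$ ranges over the increasing homeomorphisms of $[0,\infty)$. The collapse at time $T$ plays the role of the damping factor in the usual metric on $D[0,\infty)$; see~\cite[Section~16]{Bil}. On continuous paths, $d_T$ metrizes locally uniform convergence on $[0,T)$.

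Let $Z_0=z$ and $Y_0=\pi(z)$. The Wasserstein distance between the path laws is
\begin{equation}\label{eq_W}
\mathcal W_T(Y^\eps,Y)=\inf\Esp\bigl[d_T(Y^\eps,Y)\bigr]=\sup_F\bigl|\Esp F(Y^\eps)-\Esp F(Y)\bigr|.
\end{equation}
The infimum is over couplings and the supremum is over functionals that are $1$-Lipschitz for $d_T$. Their equality is Kantorovich duality~\cite[Theorem~5.10]{Vil}.

\begin{theorem}\label{thm_main}
Assume Condition~\ref{cond_H}. For every $T>0$ there are $C,\eps_0>0$ such that
\[
\mathcal W_T(Y^\eps,Y)\le C\sqrt\eps\,|\log\eps|^7
\]
for all $\eps\le\eps_0$ and all starting points $z\in M$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm_lower}
Assume in addition that $H$ has a saddle. For every $T>0$ and $z\in M$ there are $c,\eps_0>0$ such that, for $\eps\le\eps_0$, every coupling satisfies
\[
\Prob\bigl(d_T(Y^\eps,Y)\ge c\sqrt\eps\bigr)\ge c.
\]
In particular, $\mathcal W_T(Y^\eps,Y)\ge c^2\sqrt\eps$.
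\end{theorem}

\begin{remark}[The plane]
Let $H$ satisfy Condition~\ref{cond_H} on $\mathbb R^2$, have finitely many critical points, and tend to infinity. If $h_0$ exceeds all critical values, the disc $\{H\le h_0\}$ fits in a large flat torus, and $H$ extends from the disc to a function satisfying Condition~\ref{cond_H} there. Collapsing the added part of the Reeb graph to a point is $1$-Lipschitz. For starting points in the disc, the bound of Theorem~\ref{thm_main} therefore holds in the plane for all $1$-Lipschitz functionals that depend on the path only until $H$ reaches $h_0$. The constant depends on $h_0$.
\end{remark}

A time shift of size $\eta$ moves a diffusion path by about $\sqrt\eta$. This gives a rate for the uniform distance, which we do not claim to be sharp.

\begin{corollary}\label{cor_uniform}
Assume Condition~\ref{cond_H}, and let $T>0$ and $\alpha<\frac14$. For all small $\eps$ and all $z\in M$, there is a coupling with
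$\Esp[\sup_{t\le T}d(Y^\eps_t,Y_t)]\le C_\alpha\,\eps^\alpha$.
\end{corollary}

\section{On harmonic functions near edges and saddles}\label{sec_harmonic}

We work with the scales
\[
\delta=\sqrt\eps,\qquad \Lambda=|\log\eps|,\qquad r=\delta\Lambda^3,\qquad \chi=r^{3/2}\Lambda^{1/2}.
\]
A quantity is $O(\eps^\infty)$ if it is $O(\eps^N)$ for every $N$. A function is \emph{harmonic} if $\Le u=0$. We put
\[
A(y,\rho)=\pi^{-1}(B(y,\rho)),\qquad M_e(\rho)=\pi^{-1}\{y\in e:d(y,V)\ge\rho\},
\]
and fix $\rho_0<\frac14\min_el_e$ small enough for Lemma~\ref{lem_reflection}.

Let $O$ be a saddle with legs $e_1,e_2,e_3$, and let $\sigma_i=|s_{e_i}-s_{e_i}(O)|$. For $J$ in the plane $\mathbb J=\{J\in\mathbb R^3:J_1+J_2+J_3=0\}$, define $f_J=J_i\sigma_i$ on leg $i$ near $O$. Up to additive constants, these are the harmonic functions of $Y$ near $O$. The goal of this section is the following result.

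\begin{proposition}[Corrected projection]\label{prop_projection}
There are a constant $K\ge2$, a continuous map $\wh\pi:M\to\Gamma$, and scales $\wh s_e=s_e+\varphi_e$ with the following properties.
\begin{enuroman}
\item We have $d(\wh\pi,\pi)\le Kr$ and $\|\varphi_e\|_{C^2}\le Cr$. The function $\varphi_e$ is constant within distance $\rho_0$ of each end of $e$.
\item On $\{\wh\pi\in e,\ d(\wh\pi,V)\ge Kr\}$, the function $\wh s_e\circ\wh\pi$ equals the harmonic function $\Sigma_e$ of Lemma~\ref{lem_scale}.
\item For each saddle $O$ and each $J\in\mathbb J$ with $|J|\le1$, there is a harmonic function $u_J$ on $A(O,\rho_0)$ such that
\[
|u_J-f_J\circ\wh\pi|\le
\begin{cases}
Cr&\text{where } d(\wh\pi,O)\le Kr,\\
C\chi&\text{where } Kr\le d(\wh\pi,O)\le\rho_0/4.
\end{cases}
\]
\end{enuroman}
\end{proposition}

\subsection{Energy bounds}

The \emph{flux} of $u$ through the orbit over $y$ is $\oint_y\nabla u\cdot\nabla H\vd t$. Since $\oint v\cdot\nabla u\vd t=0$, its derivative in $h$ is $2\oint\Le u\vd t$. A harmonic function therefore has constant flux along an edge.

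\begin{lemma}\label{lem_energy}
Let $u$ be harmonic in an open set, and let $\psi$ be a Lipschitz function with values in $[0,1]$ and compact support in that set. For every constant $k$,
\begin{equation}\label{eq_cacc}
\int\psi^2|\nabla u|^2\le C\int(u-k)^2\bigl(|\nabla\psi|^2+\eps^{-1}|v\cdot\nabla\psi|\bigr).
\end{equation}
If $\psi$ is a function of $\pi$ and $|\nabla\psi|\le1/\delta$, then
\begin{gather}
\int\psi|\nabla u|^2=-\int u\,\nabla u\cdot\nabla\psi,\label{eq_identity}\\
\int\psi^2|v\cdot\nabla u|^2\le C\eps\int_{\supp\psi}|\nabla u|^2.\label{eq_stream}
\end{gather}
\end{lemma}

\begin{proof}
Testing the equation against $\psi^2(u-k)$ gives~\eqref{eq_cacc}. If $\psi$ is a function of $\pi$, then $v\cdot\nabla\psi=0$, and testing against $\psi u$ gives~\eqref{eq_identity}. Finally, $g=v\cdot\nabla u$ equals $-\frac\eps2\Delta u$, so
\[
\int\psi^2g^2=\frac\eps2\int\psi^2\Bigl(\nabla_{\nabla u}v\cdot\nabla u+\tfrac12v\cdot\nabla|\nabla u|^2\Bigr)+\eps\int\psi g\,\nabla u\cdot\nabla\psi .
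\]
The term containing $v\cdot\nabla|\nabla u|^2$ integrates to zero. Young's inequality in the last term gives~\eqref{eq_stream}.
\end{proof}

\subsection{The case of an edge}

On an edge, a harmonic function is controlled by its flux alone.

\begin{lemma}\label{lem_edge}
Let $d(y,V)\ge2r$. Let $u$ be harmonic on $A(y,r)$, with flux $J$ and oscillation $\Omega<\infty$. Then
\[
\int_{A(y,r/4)}|\nabla u|^2\le\frac{CJ^2r}{a(y)}+O(\eps^\infty)\Omega^2,
\qquad
\osc_{A(y,r/8)}u\le\frac{C|J|r}{a(y)}+O(\eps^\infty)\Omega .
\]
\end{lemma}

\begin{proof}
Center the coordinate $h$ at $y$. For $|h|<r$, \eqref{eq_ab} gives $a\asymp a(y)\ge cr$ and $b\le C\Lambda$. Let $\En(\rho)=\int_{A(y,\rho)}|\nabla u|^2$ and $\lambda=\delta\Lambda$. Let $\omega(h)$ be the oscillation of $u$ on the orbit at level $h$. Since $\omega^2\le b\oint|v\cdot\nabla u|^2\vd t$, \eqref{eq_stream} yields
\begin{equation}\label{eq_omega}
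\int_{-\rho}^{\rho}\omega^2\vd h\le C\Lambda\eps\,\En(\rho+\lambda),\qquad \rho\le r/2.
\end{equation}
Set $\bar u=a^{-1}\oint u|\nabla H|^2\vd t$. The divergence theorem gives $(a\bar u)'=J+\oint u\Delta H\vd t$. Hence
\begin{equation}\label{eq_mean}
|a\bar u'-J|=\Bigl|\oint(u-\bar u)\Delta H\vd t\Bigr|\le Cb\,\omega .
\end{equation}

Let $\psi$ equal $1$ for $|h|\le\rho$, vanish for $|h|\ge\rho+\lambda$, and be linear in between. As the flux is constant, \eqref{eq_identity} becomes
\[
\int\psi|\nabla u|^2=-\int(u-\bar u)\nabla u\cdot\nabla\psi+J\int\psi\,\bar u'\vd h .
\]
Write $\En_+=\En(\rho+2\lambda)$. By~\eqref{eq_omega}, the first term is at most $C\lambda^{-1}(\Lambda\eps)^{1/2}\En_+=C\Lambda^{-1/2}\En_+$. By~\eqref{eq_omega} and~\eqref{eq_mean}, the second is at most
\[
\frac{C}{a(y)}\Bigl(J^2r+|J|\Lambda(r\Lambda\eps\En_+)^{1/2}\Bigr)\le\frac{CJ^2r}{a(y)}+\frac{C\Lambda^3\eps}{r}\En_+ .
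\]
Since $\Lambda^3\eps/r=\delta$, we obtain
\[
\En(\rho)\le\tfrac12\En(\rho+2\lambda)+CJ^2r/a(y),\qquad \rho+2\lambda\le r/2 .
\]
Starting from $\rho=r/4$, this can be iterated $\lfloor\Lambda^2/8\rfloor$ times. By~\eqref{eq_cacc}, $\En(r/2)\le C\Omega^2r^{-2}$, and the first bound follows.

By~\eqref{eq_omega}, there are levels $h_\pm$ with $r/8<\pm h_\pm<r/5$ and $\omega(h_\pm)^2\le C\Lambda\eps\En(r/4)/r$. By~\eqref{eq_omega} and~\eqref{eq_mean},
\[
|\bar u(h_+)-\bar u(h_-)|\le\frac{C}{a(y)}\Bigl(|J|r+\Lambda\bigl(r\Lambda\eps\En(r/4)\bigr)^{1/2}\Bigr).
\]
We insert the bound on $\En(r/4)$ and apply the maximum principle between the levels $h_\pm$. This gives the second bound.
\end{proof}

\begin{lemma}\label{lem_scale}
For each edge $e$ there is a harmonic function $\Sigma_e$ on $M_e(r)$, with flux $1$ and oscillation at most $C\Lambda$, such that
\[
|\Sigma_e-s_e\circ\pi|\le\frac{Cr}{a\circ\pi}\qquad\text{on } M_e(2r).
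\]
\end{lemma}

\begin{proof}
Let $u$ be harmonic in the annulus $M_e(r)$, equal to $0$ on its lower boundary and $1$ on its upper boundary. Its flux is $J=\int|\nabla u|^2$. Choose, independently of $\eps$, a smooth band of arcs that crosses $\pi^{-1}(e)$, stays away from the hyperbolic points, and consists of rays in Morse coordinates near an extremum. The function $u$ increases by $1$ along each arc, so the Cauchy--Schwarz inequality gives $J\ge c/\Lambda$.

Let $\Sigma_e=u/J+k$, with $k$ chosen so that the orbit mean $\bar\Sigma_e$ equals $s_e$ at the midpoint of $e$. Where $d(\cdot,V)\ge2r$, Lemma~\ref{lem_edge} gives $\omega\le Cr/a$. Then~\eqref{eq_mean} gives $|\bar\Sigma_e'-s_e'|\le Crb/a^2$. The integral of $b/a^2$ from the midpoint to $y$ is at most $C/a(y)$, by~\eqref{eq_ab} and the boundedness of $b$ near $\Vext$. The claim follows.
\end{proof}

\subsection{The case of a saddle}

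Fix a saddle $O$ and write $A_\rho=A(O,\rho)$. Let $\Sigma^i=\pm(\Sigma_{e_i}-s_{e_i}(O))$, with the sign that makes the flux away from $O$ equal to $1$. By Lemma~\ref{lem_scale}, $\Sigma^i=\sigma_i\circ\pi+O(r)$ on leg $i$ of $A_{\rho_0}\setminus A_{2r}$.

\begin{lemma}\label{lem_saddle}
There are numbers $\kappa_1,\kappa_2,\kappa_3=O(r)$ with the following property. For every $J\in\mathbb J$ with $|J|\le1$, there is a harmonic function $u_J$ on $A_{\rho_0}$ such that $|u_J|\le Cr$ on $A_{5r}$ and
\[
u_J=J_i(\Sigma^i+\kappa_i)+O(\chi)\qquad\text{on leg $i$ of } A_{\rho_0/2}\setminus A_{2r}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: behavior along the legs.}
Let $u$ be harmonic in $A_{\rho_0}$, with constant values $B_i$ on the three boundary circles and outward fluxes $J_i$. Then $J\in\mathbb J$. The trace and Poincar\'e inequalities on the fixed domain $A_{\rho_0}$ give
\[
\sum_iB_iJ_i=\int|\nabla u|^2\ge c\max_{i,j}|B_i-B_j|^2 .
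\]
Thus $B\mapsto J$ is a linear bijection of $\mathbb J$. Write $B(J)$ for its inverse and $u_J$ for the corresponding solution. The oscillation and energy of $u_J$ are bounded for $|J|\le1$.

The function $u_J-J_i\Sigma^i$ has zero flux on leg $i$. Let $\alpha_i(J)$ be its value at one point of that leg on $\partial A_{\rho_0/2}$; this is linear in $J$. Applying Lemma~\ref{lem_edge} to $O(1/r)$ overlapping annuli gives
\begin{equation}\label{eq_affine}
u_J=\alpha_i(J)+J_i\Sigma^i+O(\eps^\infty)\qquad\text{on leg $i$ of }A_{\rho_0/2}\setminus A_{2r}.
\end{equation}

Suppose that $J_i=0$. Let $\psi$ be supported on leg $i$, vanish on $A_{3r}$, and equal $1$ on that leg outside $A_{4r}$. We take it to be a function of $\pi$ with slope $1/r$. Then~\eqref{eq_cacc} remains valid with $k=\alpha_i(J)$, because the boundary term is $(B_i-k)J_i=0$. Hence
\begin{equation}\label{eq_dead}
J_i=0\quad\Longrightarrow\quad\int_{\text{leg $i$ of }A_{\rho_0}\setminus A_{4r}}|\nabla u_J|^2=O(\eps^\infty).
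\end{equation}
In this case, the trace inequality on leg $i$ of $A_{\rho_0}\setminus A_{\rho_0/2}$ gives $B_i(J)-\alpha_i(J)=O(\eps^\infty)$. By linearity, there are numbers $\lambda_i$ such that, for all $|J|\le1$,
\begin{equation}\label{eq_Balpha}
B_i(J)=\alpha_i(J)+\lambda_iJ_i+O(\eps^\infty).
\end{equation}

\emph{Step 2: size of the layer.}
Let $\En_0=\int_{A_{5r}}|\nabla u_J|^2$. On leg $i$ of $A_{6r}\setminus A_{2r}$ we have $u_J=\alpha_i+O(r)$, and the energy there is $O(r)$ by Lemma~\ref{lem_edge}. Apply~\eqref{eq_identity} with $\psi$ decreasing linearly from $1$ on $A_{5r}$ to $0$ outside $A_{6r}$. Since $\int|\nabla\psi|^2\le C/r$, we get
\[
\En_0\le\sum_i\alpha_iJ_i+Cr .
\]
For $i=1,2$, the gradient lines through a fixed regular arc of the $i$-th loop join leg $i$ to leg $3$. Their parts in $A_{4r}$ have length $O(r)$. Integrating $\nabla u_J$ along them gives $|\alpha_i-\alpha_3|\le Cr+C(r\En_0)^{1/2}$. As $\sum_iJ_i=0$, these inequalities and the maximum principle imply
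\begin{equation}\label{eq_layer}
\En_0\le Cr,\qquad|\alpha_i-\alpha_j|\le Cr,\qquad|u_J-\alpha_3|\le Cr\ \text{ on }A_{5r}.
\end{equation}

For small $\rho\ge\delta$, apply~\eqref{eq_cacc} to a product of two cutoffs. The first is a function of $\pi$ that equals $1$ on $A_{4r}$ and vanishes outside $A_{5r}$. The second equals $1$ on the disc of radius $\rho$ around the hyperbolic point and vanishes outside the doubled disc. Since $|v|\le C\rho$ there, the product satisfies $|v\cdot\nabla\psi|\le C$ and $|\nabla\psi|^2\le C/\eps$. The energy of $u_J$ in the intersection of the disc with $A_{4r}$ is therefore at most $Cr^2\rho^2/\eps$. On $A_{\rho_0}$, $|\nabla H|$ is comparable to the distance from the hyperbolic point. Summing over dyadic $\rho$, and using $\En_0\le Cr$ away from that point, we obtain
\begin{equation}\label{eq_weighted}
\int_{A_{4r}}\frac{|\nabla u_J|^2}{|\nabla H|^2+\eps}\le\frac{C\Lambda r^2}{\eps}.
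\end{equation}

\emph{Step 3: the circulation is small.}
We claim that, for $|J|,|J'|\le1$,
\begin{equation}\label{eq_reciprocity}
\sum_i\bigl(\alpha_i(J')J_i-\alpha_i(J)J'_i\bigr)=O(\chi).
\end{equation}
By~\eqref{eq_Balpha}, we may replace $\alpha$ with $B$. Put
\[
\D_\theta=|\nabla H|^{-2}\,v\cdot\nabla,\qquad\D_h=|\nabla H|^{-2}\,\nabla H\cdot\nabla,\qquad\mu(\rd z)=|\nabla H|^2\vd z,
\]
so that $\int\nabla f\cdot\nabla g=\int(\D_\theta f\,\D_\theta g+\D_hf\,\D_hg)\vd\mu$. Let $\iota$ and $\beta$ be the involution and the bounded function of Lemma~\ref{lem_reflection}. Write $u=u_J$ and $u'=u_{J'}$. Testing the equation for $u$ against the Lipschitz function $u'\circ\iota$ gives
\[
\sum_iB_i(J')J_i=\int\nabla u\cdot\nabla(u'\circ\iota)-\frac2\eps\int(u'\circ\iota)\,v\cdot\nabla u .
\]
The last integral is symmetric in $(u,u')$. Indeed, $\iota$ reverses each orbit, so that
\[
\oint(u'\circ\iota)\vd u=-\oint u'\vd(u\circ\iota)=\oint(u\circ\iota)\vd u'.
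\]
By Lemma~\ref{lem_reflection}(iii), the first integral equals
\[
\int\Bigl(\D_hu\,(\D_hu')\circ\iota-\D_\theta u\,(\D_\theta u')\circ\iota+\beta\,\D_hu\,(\D_\theta u')\circ\iota\Bigr)\vd\mu .
\]
Its first two terms are also symmetric, because $\iota$ preserves $\mu$. It remains to bound
\[
\int\beta\Bigl(\D_hu\,(\D_\theta u')\circ\iota-\D_hu'\,(\D_\theta u)\circ\iota\Bigr)\vd\mu .
\]

The contribution of leg $i$ outside $A_{4r}$ is an antisymmetric bilinear form on the plane $\mathbb J$. It is determined by its value on one orthonormal basis $(J,J')$, which we choose with $J_i=0$. By~\eqref{eq_dead}, it is $O(\eps^\infty)$.

On $A_{4r}$, we use the Cauchy--Schwarz inequality with the weight $|\nabla H|^2+\eps$, which $\iota$ changes by a bounded factor. By~\eqref{eq_stream} and~\eqref{eq_layer},
\[
\int_{A_{4r}}(|\nabla H|^2+\eps)|\D_\theta u'|^2\vd\mu\le\int_{A_{4r}}\bigl(|v\cdot\nabla u'|^2+\eps|\nabla u'|^2\bigr)\le C\eps r .
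\]
Together with~\eqref{eq_weighted}, this bounds each of the two terms by $C(\Lambda r^2/\eps)^{1/2}(\eps r)^{1/2}=C\chi$. This proves~\eqref{eq_reciprocity}.

\emph{Step 4: conclusion.}
The squares $J_1^2,J_2^2,J_3^2$ form a basis of the quadratic forms on $\mathbb J$. Hence $\sum_i\alpha_i(J)J_i=\sum_i\kappa_iJ_i^2$ for some $\kappa_i$, and $\kappa_i=O(r)$ by~\eqref{eq_layer}. Polarization and~\eqref{eq_reciprocity} give $\sum_i(\alpha_i(J)-\kappa_iJ_i)J'_i=O(\chi)$ for all $|J'|\le1$ in $\mathbb J$. The three numbers $\alpha_i(J)-\kappa_iJ_i$ thus agree up to $O(\chi)$. We subtract one of them from $u_J$ and conclude by~\eqref{eq_affine} and~\eqref{eq_layer}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_projection}}

Within distance $\rho_0$ of an extremum, set $\varphi_e=0$. Within distance $\rho_0$ of a saddle at which $e$ is leg $i$, set $\varphi_e=\mp\kappa_i$, where $\pm$ is the sign in $\Sigma^i$. Interpolate smoothly, with $\|\varphi_e\|_{C^2}\le Cr$. Then $\wh s_e'\asymp1/a$.

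By Lemma~\ref{lem_scale}, there are constants $C_0\ge1$ and $K_0\ge2C_0$ such that, for $z\in M_e(K_0r)$, the point $y(z)=\wh s_e^{\,-1}(\Sigma_e(z))$ exists and lies within $C_0r$ of $\pi(z)$. Let $\wh\pi(z)=y(z)$ on each $M_e(2K_0r)$, and $\wh\pi=\pi$ outside the sets $M_e(K_0r)$. In between, interpolate continuously by convex combinations in the coordinate $h$. Then (i) and (ii) hold with $K=3K_0$.

Near a saddle, the choice of $\varphi_e$ turns the identity $\wh s_e\circ\wh\pi=\Sigma_e$ into $\sigma_i\circ\wh\pi=\Sigma^i+\kappa_i$. Assertion (iii) now follows from Lemma~\ref{lem_saddle}.\qed

\section{On transition probabilities and exit times}\label{sec_transition}

Put $\wh Y=\wh\pi(Z)$. By a starting point of $\wh Y$ we mean a starting point of $Z$. From now on, the mesh $R=2^{-n}$ is \emph{admissible}, which means that
\begin{equation}\label{eq_admissible}
\frac{4Kr}{\min_el_e}\le R\le\Lambda^{-2}.
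\end{equation}
By~\eqref{eq_ab}, the scale distance from $x\in G_n$ to each exit point of $U_x$ is comparable to $R/a(x)$. Moreover,
\begin{equation}\label{eq_grid}
\fp_{x,y}\ge c\ \text{ for } y\in\partial U_x,\qquad a(x)\ge cR,\qquad\sum_{x\in G_n}\frac1{a(x)}\le\frac{C\Lambda}R .
\end{equation}

\subsection{Transition probabilities}

Let $\eta_x=\chi/R$ if $U_x$ contains a saddle, and $\eta_x=rR$ otherwise. These numbers tend to zero with $\eps$.

\begin{proposition}\label{prop_transition}
Let $(\xi_k)$ be the skeleton of $\wh Y$.
\begin{enuroman}
\item If $\wh\pi(z)=x\in G_n$, then $|\Prob_z(\xi_1=y)-\fp_{x,y}|\le C\eta_x$ for all $y\in\partial U_x$.
\item For every $z\in M$, the law of $\xi_0$ is within $Cr/R$, in total variation, of its law for $Y$ started at $\pi(z)$.
\end{enuroman}
\end{proposition}

\begin{proof}
(i) Let $x$ be inner. By Proposition~\ref{prop_projection}(ii), $\wh s_e(\wh Y)$ is a martingale until it leaves the cell. Hence
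\[
\Prob_z(\xi_1=x^+)=\frac{\wh s_e(x)-\wh s_e(x^-)}{\wh s_e(x^+)-\wh s_e(x^-)} .
\]
The same formula with $s_e$ gives $\fp_{x,x^+}$. The ratio $\wh s_e'/s_e'=1+a\varphi_e'$ varies by $O(rR)$ over the cell, which proves the claim.

If $U_x$ contains an extremum, both probabilities are $1$. If it contains a saddle, the probability that $Y$ exits at $y$, as a function of the starting point, is $k+f_J$ with $k$ constant and $|J|\le C/R$. Proposition~\ref{prop_projection}(iii) provides a harmonic function within $C\chi/R$ of $(k+f_J)\circ\wh\pi$ on $\wh\pi^{-1}(\{x\}\cup\partial U_x)$. Optional stopping gives the claim.

(ii) Let $\phi_x(y)$ be the probability that $Y$, started at $y$, first meets $G_n$ at $x$. The argument of (i), applied to the components of $\Gamma\setminus G_n$, gives $\Prob_z(\xi_0=x)=\phi_x(\wh\pi(z))+O(r/R)$. The function $\phi_x$ is $C/R$-Lipschitz, and only boundedly many $x$ contribute.
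\end{proof}

\subsection{Exit times and numbers of visits}

\begin{lemma}\label{lem_exit}
Fix $K_1>0$ and let $x\in G_n$. From every starting point, the exit time $\tau$ of $Y^\eps$ from $B(x,K_1R)$ satisfies
\[
\|\tau\|_{L^2}\le C\Lambda R^2/a(x),
\]
where $C$ depends on $K_1$. The same bound holds for the exit times of $\wh Y$ and $Y$ from $U_x$, and for $\ft_{x,y}$.
\end{lemma}

\begin{proof}
By Kac's moment formula, it suffices to bound $\Esp\tau$ uniformly in the starting point. This mean is finite by~\eqref{eq_Nash}. It\^o's formula for $(H-H(x))^2$ gives
\begin{equation}\label{eq_ito}
\Esp\int_0^\tau|\nabla H(Z_t)|^2\vd t\le CR^2+CR\Esp\tau .
\end{equation}

Suppose first that $x$ lies in a small fixed neighborhood of an extremum. There $|\nabla H|^2\asymp a\circ\pi$, and $\Delta H$ has constant sign with $|\Delta H|\ge c$. If $a(x)/R$ exceeds a large constant, \eqref{eq_ito} gives $\Esp\tau\le CR^2/a(x)$. Otherwise, It\^o's formula for $H$ gives $\Esp\tau\le CR\le C'R^2/a(x)$.

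For the other $x$, we use a barrier. Near a hyperbolic point, choose Morse coordinates with $v\cdot\nabla z_1=\gamma z_1$, where $\gamma$ is smooth and positive. Let $\Phi=\eps\log(z_1^2+k\eps)$ and $\zeta=z_1^2/(z_1^2+k\eps)$. For a large constant $k$,
\[
\Le\Phi=2\gamma\zeta+k^{-1}|\nabla z_1|^2(1-\zeta)(1-2\zeta)+O(\delta)\ge c .
\]
Multiply $\Phi$ by a fixed cutoff and sum over the hyperbolic points. The resulting function satisfies $|\Phi|\le C\eps\Lambda$, and $\Le\Phi+C\Lambda|\nabla H|^2\ge c$ outside fixed neighborhoods of the extrema. By~\eqref{eq_ito},
\[
c\Esp\tau\le C\eps\Lambda+C\Lambda R^2+C\Lambda R\Esp\tau .
\]
Since $\Lambda R\le1/\Lambda$, the last term is absorbed. This proves the bound for $Y^\eps$, and hence for $\wh Y$.

For $Y$, we use the diagonal Green kernel bound, as in~\cite{Ana}. The mean exit time is at most $2\int_{U_x}G(y,y)\,m(\rd y)$, and $G(y,y)$ is at most the scale distance from $y$ to an exit point. By~\eqref{eq_ab}, the integral is at most $C\Lambda R^2/a(x)$. The bound on $\ft_{x,y}$ follows from $\fp_{x,y}\ge c$.
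\end{proof}

Let $N_x(t)=\#\{k:\xi_k=x,\ \tau_k\le t\}$.

\begin{lemma}\label{lem_visits}
For both $Y$ and $\wh Y$, and from every starting point,
\[
\|N_x(t)\|_{L^2}\le C(1+t)\Lambda a(x)/R .
\]
For a stopping time $\tau$, we have $\Esp N_x(\tau)\le C(1+\Esp\tau)\Lambda a(x)/R$.
\end{lemma}

\begin{proof}
Of the two points at one quarter and three quarters of the edge of $x$, let $x^*$ be one that is farthest from $x$ along the edge. At a visit to $x$, the next step is towards $x^*$ with probability at least $c$. The scale distance from $x$ to $x^*$ is at most $C\Lambda$. By optional stopping, the process then reaches $x^*$ before $x$ with probability at least $cR/(\Lambda a(x))$.

Near $x^*$, the processes $H(Y)$ and $H(Z)$ have bounded drift and diffusion coefficients. With probability at least $\frac12$, the return to $x$ thus takes longer than some constant $c_0$. So $N_x(t)$ is dominated by a sum of $\lfloor t/c_0\rfloor+1$ geometric variables of mean $C\Lambda a(x)/R$. For the second claim, sum over the intervals $[j,j+1]$ with $j\le\tau$ and apply the Markov property at time $j$.
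\end{proof}

\section{Embedding times and the common clock}\label{sec_embedding}

\begin{proposition}\label{prop_embedding}
For $X=Y$ and for $X=\wh Y$, and from every starting point,
\[
\bigl\|d_T(X,X^{(n)})\bigr\|_{L^2}\le C\Lambda^3R .
\]
\end{proposition}

For $Y$, the proof is the martingale argument of~\cite{ALV,Ana}. For $\wh Y$, the mean duration of a step depends on the position of $Z$ along its orbit. We first show that this dependence telescopes.

\subsection{A corrector for the clock}

Put $t_x=\Lambda^2R^2/a(x)$. By~\eqref{eq_grid}, $t_x\le C\Lambda^2R$.

\begin{lemma}\label{lem_corrector}
There is a function $w$ on $\wh\pi^{-1}(G_n)$, with $|w|\le C\Lambda^2R$, that has the following property. If $\wh\pi(z)=x\in G_n$, then
\[
D=\tau_1-\ft_{x,\xi_1}-w(Z_{\tau_1})+w(z)
\]
satisfies $\Esp_z[D^2]\le Ct_x^2$. If $x$ is inner, then also $|\Esp_zD|\le CR^3$.
\end{lemma}

\begin{proof}
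Fix an edge $e$. Let $q$ solve $\Le q=1$ in $M_e(r)$ with zero boundary values. By~\eqref{eq_Nash}, $-C/r\le q\le0$. Its flux $\mathcal J$ satisfies $\mathcal J'=2b$ and changes sign, so $|\mathcal J|\le2m(e)$. Define $q_0$ on the same part of $e$ by $aq_0'=\mathcal J$. Then $\mathrm Lq_0=1$.

Let $x$ be inner, and let $I$ be the interval $[x^-,x^+]$ extended by $l_eR/2$ on each side. Let $q_I$ solve $\Le q_I=1$ in $\pi^{-1}(I)$ with zero boundary values. Lemma~\ref{lem_exit} gives $|q_I|\le C\Lambda R^2/a(x)$. As above, the flux of $q_I$ is at most $2m(I)\le C\Lambda R$ in absolute value.

The function $q-\mathcal J(x)\Sigma_e-q_I$ is harmonic in $\pi^{-1}(I)$, with flux $O(\Lambda R)$ and oscillation $O(1/r)$. By~\eqref{eq_admissible}, we may apply Lemma~\ref{lem_edge} to $O(R/r)$ overlapping annuli that cover $\wh\pi^{-1}[x^-,x^+]$. On this set, we obtain
\[
\osc\bigl(q-\mathcal J(x)\Sigma_e\bigr)\le C\Lambda R^2/a(x).
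\]
The same bound holds for $q_0-\mathcal J(x)\wh s_e$ on $[x^-,x^+]$, because $\mathcal J$ varies there by $O(\Lambda R)$ and $\varphi_e$ by $O(rR)$. As $\Sigma_e=\wh s_e\circ\wh\pi$,
\[
\osc\bigl(q-q_0\circ\wh\pi\bigr)\le C\Lambda R^2/a(x)\qquad\text{on }\wh\pi^{-1}[x^-,x^+].
\]
By~\eqref{eq_grid}, these oscillations add up to at most $C\Lambda^2R$ along the edge.

Over the grid points of $e$, set $w=q-q_0\circ\wh\pi-k_1-k_2\Sigma_e$. We choose $k_1,k_2$ so that $w$ vanishes at one point over each terminal grid point. Then $|k_2|\le C\Lambda^2R$ and $|w|\le C\Lambda^2R$, and the oscillation of $w$ over $\{x^-,x,x^+\}$ is at most $Ct_x$. In particular, $|w|\le Ct_x$ over a terminal point $x$. So $w$ changes by at most $Ct_x$ in every step from $x$, including a step across a saddle. With Lemma~\ref{lem_exit}, this gives $\Esp_z[D^2]\le Ct_x^2$.

Let $x$ be inner. Optional stopping for $q(Z_t)-t$ and $\Sigma_e(Z_t)$ gives
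\[
\Esp_zD=\sum_{y=x^\pm}\Prob_z(\xi_1=y)\bigl(q_0(y)-q_0(x)-\ft_{x,y}\bigr).
\]
Since $\mathrm Lq_0=1$, this sum vanishes when $\Prob_z(\xi_1=y)$ is replaced by $\fp_{x,y}$. The two probabilities differ by $O(rR)$, and only if $\varphi_e$ is not constant on the cell. In that case $a(x)\ge c$, so the bracket is $O(R)$. Hence $|\Esp_zD|\le CrR^2\le CR^3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_embedding}}

We treat $\wh Y$; for $Y$, take $w=0$. Let $D_j$ be the variable $D$ for the step from $\xi_j$ to $\xi_{j+1}$. Then
\[
\tau_k-S_k=\tau_0+w(Z_{\tau_k})-w(Z_{\tau_0})+\sum_{j<k}D_j .
\]
Let $\nu=\min\{k\ge1:\tau_k>T\}$ and $\bar D_j=\Esp[D_j\mid\mathcal F_{\tau_j}]$. The variables $\tau_0$ and $D_0$ and the terms in $w$ are $O(\Lambda^2R)$ in $L^2$. Doob's inequality, Lemmas~\ref{lem_visits} and~\ref{lem_corrector}, and~\eqref{eq_grid} give
\[
\Esp\Bigl[\max_{k\le\nu}\Bigl|\sum_{1\le j<k}(D_j-\bar D_j)\Bigr|^2\Bigr]
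\le C\sum_xt_x^2\Esp N_x(T)\le C\sum_x\frac{\Lambda^5R^3}{a(x)}\le C\Lambda^6R^2 .
\]
The number of terminal points is $2\#E$, so that
\[
\Bigl\|\sum_{1\le j<\nu}|\bar D_j|\Bigr\|_{L^2}
\le C\sum_{x\text{ inner}}R^3\|N_x(T)\|_{L^2}+C\sum_{x\text{ terminal}}t_x\|N_x(T)\|_{L^2}\le C\Lambda^3R .
\]
Therefore $\Theta=\max_{k\le\nu}|\tau_k-S_k|$ satisfies $\|\Theta\|_{L^2}\le C\Lambda^3R$.

Let $\lambda$ be piecewise linear, with $\lambda(0)=0$, with $\lambda(\tau_k)=S_k$ for $1\le k\le\nu$, and with slope $1$ after $\tau_\nu$. Then $|\lambda(t)-t|\le\Theta$ for all $t$. For $t<\tau_\nu$, the point $X_t$ lies in the cell of $X^{(n)}_{\lambda(t)}$. For $t\ge\tau_\nu$, we have $(T-t)_++(T-\lambda(t))_+\le\Theta$. Hence $d_T(X,X^{(n)})\le\Theta+CR$.\qed

\section{Convergence}\label{sec_proof}

\subsection{Proof of Theorem~\ref{thm_main} and Corollary~\ref{cor_uniform}}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
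Let $F$ be as in~\eqref{eq_W}. We extend it to step paths with the same Lipschitz constant, and normalize it so that $|F|\le2T$. Let $n_1\le n\le n_2$ be the admissible levels. Thus $2^{-n_1}\asymp\Lambda^{-2}$, $2^{-n_2}\asymp r$ and $n_2\le C\Lambda$. For $X\in\{Y,\wh Y\}$, write
\[
F(X^{(n_2)})=\sum_{n=n_1}^{n_2}g_n(X),
\]
where $g_{n_1}(X)=F(X^{(n_1)})$, and $g_n(X)=F(X^{(n)})-F(X^{(n-1)})$ for $n>n_1$. Propositions~\ref{prop_projection}(i) and~\ref{prop_embedding} give
\begin{equation}\label{eq_multilevel}
|\Esp F(Y^\eps)-\Esp F(Y)|\le C\Lambda^3r+\sum_{n=n_1}^{n_2}\bigl|\Esp g_n(\wh Y)-\Esp g_n(Y)\bigr| .
\end{equation}

Fix $n$. The skeleton on $G_{n-1}$ is obtained from the skeleton $(\xi_k)$ on $G_n$ by deleting the entries outside $G_{n-1}$ and then the consecutive repetitions. Let $\nu_*$ be the first index at which the clocks of both levels have exceeded $T$; for $n=n_1$, we use only the clock of level $n$. Then $g_n$ is a function of $(\xi_0,\dots,\xi_{\nu_*})$, and it is the same function for both processes.

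Let $Q_x$ and $\wh Q_x$ be the laws of this stopped sequence for $Y$ and $\wh Y$, given $\xi_0=x$. Applying Proposition~\ref{prop_embedding} at both levels to the process restarted at $\tau_0$, we obtain
\begin{equation}\label{eq_gn}
\|g_n\|_{L^2(Q_x)}+\|g_n\|_{L^2(\wh Q_x)}\le C\Lambda^3R .
\end{equation}
For $n=n_1$, this bound holds because $F$ is bounded.

We next estimate the relative entropy. For $Y$, the sequence $\tau_k-\tau_0-S_k$ is a martingale at each level. The first index with $S_k>T$ is a bounded stopping time, so optional stopping at the two levels gives $\Esp_x\tau_{\nu_*}\le C$. For $\wh Y$, the conditional law of $\xi_{k+1}$ given $\xi_0,\dots,\xi_k$ is a mixture of the laws in Proposition~\ref{prop_transition}(i). It is thus within $C\eta_{\xi_k}$ of $\fp_{\xi_k,\cdot}$. Since $\fp_{x,y}\ge c$, the chain rule for relative entropy and Lemma~\ref{lem_visits} yield
\[
\mathrm{KL}(Q_x\,\|\,\wh Q_x)\le C\sum_{y\in G_n}\eta_y^2\,\Esp_xN_y(\tau_{\nu_*})
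\le C\Lambda\Bigl(r^2+\frac{\chi^2}{R^3}\Bigr)\le C\Lambda^2\Bigl(r^2+\frac{r^3}{R^3}\Bigr).
\]
Here the expectations refer to $Y$.

The squared Hellinger distance is at most the relative entropy. By the Cauchy--Schwarz inequality,
\[
\bigl|Q_x(g_n)-\wh Q_x(g_n)\bigr|\le\bigl(\|g_n\|_{L^2(Q_x)}+\|g_n\|_{L^2(\wh Q_x)}\bigr)\,\mathrm{KL}(Q_x\,\|\,\wh Q_x)^{1/2}.
\]
We average over $x$, using~\eqref{eq_gn} and Proposition~\ref{prop_transition}(ii) for the two laws of $\xi_0$. This gives
\[
\bigl|\Esp g_n(\wh Y)-\Esp g_n(Y)\bigr|\le C\Lambda^3R\Bigl(\frac rR+\Lambda r+\Lambda\Bigl(\frac rR\Bigr)^{3/2}\Bigr).
\]
The sum of each of the three terms over the admissible dyadic $R$ is at most $C\Lambda^4r$. By~\eqref{eq_multilevel}, $\mathcal W_T(Y^\eps,Y)\le C\Lambda^4r=C\sqrt\eps\,\Lambda^7$.
\end{proof}

\begin{remark}
Without Step~3 of Lemma~\ref{lem_saddle}, we would only know that the error $\chi$ is $O(r)$. The sum over meshes would then give the exponent $\frac13$ in place of $\frac12$.
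\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor_uniform}]
The function $H$ on $\Gamma$ satisfies the gluing conditions. So $H(Y)$ is a semimartingale with bounded drift $a'/(2b)$ and bounded diffusion coefficient $a/b$. Moreover, $d(Y_s,Y_t)\le C\osc_{[s,t]}H(Y)$, since $\Gamma$ has finitely many edges. For $\theta<\frac12$, the $\theta$-H\"older seminorm $\mathcal H_\theta$ of $Y$ on $[0,T+2]$ therefore has all moments.

Put $\eta=d_{T+2}(Y^\eps,Y)$. If $\eta<1$, then $\sup_{t\le T}d(Y^\eps_t,Y_t)\le\eta+\mathcal H_\theta\eta^\theta$. In all cases, the supremum is at most $C(1+\mathcal H_\theta)\eta^\theta$. By H\"older's inequality, its mean is at most $C_\theta(\Esp\eta)^\theta$. Take $\theta>2\alpha$ and apply Theorem~\ref{thm_main}.
\end{proof}

\subsection{Optimality}

The limit process switches between legs $1$ and $2$ at every scale. We show that the perturbed flow switches only $O(1/\delta)$ times, even at scales that are small multiples of $\delta$.

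\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Fix a saddle $O$ and put $\rho=\gamma\delta$, where $\gamma\in(0,1)$ is chosen below. The constants in this proof do not depend on $\gamma$. Let $y_i$ be the point of leg $i$ at distance $2\rho$ from $O$.

With some probability $c_1>0$, the diffusion $Y$ visits $O$ during $[T/2,5T/8]$. Fix $\rho_1$ so that $Y$, started at $O$, leaves $B(O,\rho_1)$ within time $T/8$ with probability at least $\frac34$. A tour $O\to y_1\to y_2\to O$ is interrupted by an exit from this ball with probability at most $C\rho$. Hence there is $c_2>0$ such that, with probability at least $c_1/2$, the process $Y$ passes from $y_1$ to $y_2$ at least $c_2/\rho$ times during $[T/2,3T/4]$.

Let $|z|$ be the Euclidean norm in Morse coordinates at the hyperbolic point. The closures of legs $1$ and $2$ in $A(O,\rho_0)$ meet only at that point, where they form opposite quadrants. So there is a function $\vartheta$ with values in $[0,1]$ that equals $1$ on leg $1$ and $0$ on leg $2$, is smooth away from the hyperbolic point, and is homogeneous of degree zero near it. Set
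\[
\zeta=\vartheta\;\psi_0(|z|/\delta)\;\psi_1\bigl((H-H(O))/\delta\bigr),
\]
extended by zero outside $A(O,\rho_0)$. Here $\psi_0$ increases smoothly from $0$ on $[0,1]$ to $1$ on $[2,\infty)$, and its factor is $1$ outside the chart. The cutoff $\psi_1$ equals $1$ on $[-3,3]$ and is supported in $[-4,4]$.

The variation of $\zeta$ along each orbit is bounded, so $\int|v\cdot\nabla\zeta|\le C\delta$. The set $A(O,4\delta)$ has area $O(\delta\Lambda)$, and $|\nabla H|^2$ has integral $O(\delta)$ over it. Hence $\int|\Delta\zeta|\le C\Lambda+C/\delta$, and
\[
\|\Le\zeta\|_{L^1(M)}\le C/\delta .
\]
Let $\mathcal U$ be the number of downcrossings of $\zeta(Z)$ from $1$ to $0$ during $[T/4,T]$. Integrate $-\rd\zeta(Z)$ from each hit of $1$ until the next hit of $0$, or until $T$. The result is at least $\mathcal U$. By It\^o's formula and~\eqref{eq_Nash},
\[
\Esp\mathcal U\le\Esp\int_{T/4}^T|\Le\zeta(Z_t)|\vd t\le C/\delta .
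\]
Thus $\Prob(\mathcal U\ge c_2/\rho)\le C\gamma$. We fix $\gamma$ so that this is at most $c_1/4$.

Suppose that $d_T(Y^\eps,Y)<\rho$. Each visit of $Y$ to $y_i$ during $[T/2,3T/4]$ is then matched, in the same order, with a time in $[T/4,T]$ at which $Y^\eps$ is on leg $i$ at a distance between $\rho$ and $3\rho$ from $O$. At that time $Z$ is outside $\{|z|\le2\delta\}$, since $|H-H(O)|\le C\eps<\rho$ on this disc. So $\zeta(Z)=1$ if $i=1$, and $\zeta(Z)=0$ if $i=2$. Every passage of $Y$ therefore gives a downcrossing. Under any coupling,
\[
\Prob\bigl(d_T(Y^\eps,Y)\ge\gamma\sqrt\eps\bigr)\ge c_1/2-c_1/4=c_1/4 .\qedhere
\]
\end{proof}

\section{Conclusion}

For a generic Hamiltonian with a saddle, the averaging principle holds on Skorokhod space at rate $\eps^{1/2+o(1)}$. The upper bound comes from running the skeleton of the perturbed flow with the STMCA clock of its limit. The lower bound comes from the limited frequency at which the flow can change wells.

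We have not tried to optimize the logarithmic factor. For the uniform distance, our results place the exponent between $\frac14$ and $\frac12$. Separatrices with several hyperbolic points, as in cellular flows, are not covered. At a vertex with more than three legs, the effect of the layer need not reduce to one resistance per leg.

\appendix

\section{A reflection in the vicinity of a saddle}\label{app_reflection}

The operators $\D_\theta,\D_h$ and the measure $\mu$ are those of Step~3 in the proof of Lemma~\ref{lem_saddle}. Nothing in this appendix depends on $\eps$.

\begin{lemma}\label{lem_reflection}
Let $O$ be a saddle. For $\rho_0$ small enough, there is a Lipschitz involution $\iota$ of the closure of $A(O,\rho_0)$ with the following properties.
\begin{enuroman}
\item We have $\pi\circ\iota=\pi$. On each periodic orbit, $\iota$ reverses the orientation and preserves the measure $|\nabla H|^2\vd t$. In particular, it preserves $\mu$.
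\item We have $|\nabla H|\circ\iota\asymp|\nabla H|$.
\item There is a bounded function $\beta$ such that, for smooth $f$ and almost everywhere,
\[
\D_\theta(f\circ\iota)=-(\D_\theta f)\circ\iota,\qquad
\D_h(f\circ\iota)=(\D_hf)\circ\iota+\beta\,(\D_\theta f)\circ\iota .
\]
\end{enuroman}
\end{lemma}

\begin{proof}
The statement is unchanged if $H$ or $v$ changes sign, or if a constant is added to $H$. We may thus take a small square Morse chart in which $H=z_1z_2$ and the orbit leaving along the positive $z_1$-axis returns along the positive $z_2$-axis. Along orbits in this chart,
\[
|\nabla H|^2\vd t=g\,\frac{\rd z_1}{z_1}=-g\,\frac{\rd z_2}{z_2},
\]
where $g$ is smooth and $g\asymp z_1^2+z_2^2$.

The diagonals $|z_1|=|z_2|$ cut $A(O,\rho_0)$ into two bands, one around each loop. A band contains one orbit arc for each level $h\in(-\rho_0,\rho_0)$. For $z$ on such an arc, let $\theta_+(z)$ and $\theta_-(z)$ be the integrals of $|\nabla H|^2\vd t$ over the parts of the arc before and after $z$. Define $\iota(z)$ as the point of the same arc with
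\begin{equation}\label{eq_iota}
\theta_-(\iota(z))=\theta_+(z).
\end{equation}
The functions $\theta_\pm$ are continuous on each band and strictly monotone along arcs. On the diagonals, both bands give $\iota(z_1,z_2)=(z_2,z_1)$. So $\iota$ is a continuous involution, and (i) holds.

We treat the first band; for the second, change $z$ to $-z$. In the outgoing sector $z_1>|z_2|$, with coordinates $(z_1,h)$,
\[
\theta_+=\int_{\sqrt{|h|}}^{z_1}g(s,h/s)\,\frac{\rd s}s\asymp z_1^2-|h| .
\]
Let $k=\partial_1\partial_2g(0)$. On the range of integration, $\partial_2g(s,h/s)=ks+O(|h|/s+s^2)$. For $h\ne0$, it follows that
\[
\partial_h\theta_+=O(1)+\int_{\sqrt{|h|}}^{z_1}\partial_2g(s,h/s)\,\frac{\rd s}{s^2}=k\log\frac{z_1}{\sqrt{|h|}}+O(1).
\]
Also $\partial_{z_1}\theta_+=O(z_1)$ and $\D_hz_1=O(1/z_1)$. Therefore
\begin{equation}\label{eq_theta}
|\nabla H|^2\asymp\theta_++|h|,\qquad\D_h\theta_+=\frac k2\log\frac{\theta_++|h|}{|h|}+O(1).
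\end{equation}
Outside the chart, $\theta_+$ equals its value at the exit from the chart plus a smooth function. So~\eqref{eq_theta} holds until the arc re-enters the chart. For a small chart, this covers the first half $\{\theta_+\le\theta_-\}$ of the band. Exchanging $z_1$ and $z_2$ shows that~\eqref{eq_theta} holds for $\theta_-$ on the second half, with the same constant $k$. Since $\iota$ exchanges the two halves, (ii) follows from~\eqref{eq_iota}.

Away from the diagonals and the separatrix, $\iota$ is smooth. Differentiate $H\circ\iota=H$ and~\eqref{eq_iota}, using $\D_\theta\theta_\pm=\pm1$. This gives the formulas in (iii), with
\[
\beta=(\D_h\theta_-)\circ\iota-\D_h\theta_+ .
\]
On the first half of the band the logarithms in~\eqref{eq_theta} cancel, so $\beta$ is bounded there. Applying the formulas twice gives $\beta\circ\iota=\beta$, which covers the second half. By (ii) and (iii), the derivative of $\iota$ is bounded off finitely many smooth curves. Being continuous, $\iota$ is Lipschitz.
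\end{proof}

\end{document}
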